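\documentclass{llncs}

\usepackage{amsmath,amssymb}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\vect}{\operatorname{vec}}
\newcommand{\Prune}{\operatorname{Prune}}
\newtheorem{observation}{Observation}

\newcommand{\problembox}[4]{%
\medskip\noindent\fbox{\begin{minipage}{.95\textwidth}
\textsc{#1}\hfill\textbf{Parameter:} #2\\
\textbf{Input:} #3\\
\textbf{Question:} #4
\end{minipage}}\medskip}

\title{Keeping Classes Together and Apart:\\ Multiway Cut-Uncut in Single-Exponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Cut problems with connectivity constraints ask questions of this form: \emph{given a graph on $n$ vertices whose terminals are divided into classes, can we delete at most $k$ vertices or edges so that two terminals stay connected exactly when they belong to the same class?} This is \textsc{Multiway Cut-Uncut}. Chitnis et al.~[\emph{SIAM J.\ Comput., 2016}] solved it in time $2^{\OO(k^2\log k)}n^{\OO(1)}$, which to our knowledge is still the best published bound. We give a deterministic algorithm with running time $2^{\OO(k)}n^{\OO(1)}$. It works for any number of classes, with weights, and with separate budgets for vertices and edges. In a way that resembles the approach of Goyal et al.\ to Eulerian edge deletion, we express the connections that must survive as independence in an extension of a co-graphic matroid, and we prune a dynamic program by \emph{representative families}. To remove the dependence on the number of classes we prove a structural theorem: in any graph, the deletions of at most $k$ vertices induce only $2^{\OO(k+t)}$ different partitions on a given set of $t$ vertices.
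\end{abstract}

\section{Introduction}

A graph separation problem lists some connections in a graph $G$ and asks us to destroy them by deleting at most $k$ vertices or edges. A \emph{cut-uncut} problem has a second list, of connections that must survive. This makes the usual tools hard to apply. A superset of a solution need not be a solution, and pushing a cut away from one terminal may sever a connection between two others. In this paper we show that the multiway problem of this kind can nevertheless be solved in single-exponential time, just like its counterpart without connectivity constraints.

\medskip\noindent
\textbf{Our Problems.}
Let $T_1,\dots,T_p$ be pairwise disjoint non-empty vertex sets. We call them \emph{classes}, and we call the vertices of their union $T$ \emph{terminals}. A graph \emph{sorts} the classes if each class lies within one connected component and no component contains two classes. Neither $p$ nor $|T|$ is assumed to be small.

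\problembox{Node Multiway Cut-Uncut}{$k$}
{A graph $G$, classes $T_1,\dots,T_p$, and an integer $k$.}
{Is there a set $S$ of at most $k$ non-terminal vertices such that $G-S$ sorts the classes?}

\problembox{Mixed Multiway Cut-Uncut}{$k=k_1+k_2$}
{A graph $G$, classes $T_1,\dots,T_p$, and integers $k_1,k_2$.}
{Can we delete at most $k_1$ non-terminal vertices and at most $k_2$ edges so that the remaining graph sorts the classes?}

The case $k_1=0$ is \textsc{Edge Multiway Cut-Uncut}, and its further restriction to $p=2$ is \textsc{Two-Sets Cut-Uncut}~\cite{BDFGK,BFHS}. When all classes are singletons we get \textsc{Multiway Cut}.

\medskip\noindent
\textbf{Previous Work.}
\textsc{Node Multiway Cut} can be solved in time $4^kn^{\OO(1)}$ by means of important separators~\cite{CLL,Marx}. Marx, O'Sullivan and Razgon~\cite{MOR} showed that cut-uncut problems are fixed-parameter tractable when the number of terminals is an additional parameter. Chitnis et al.~\cite{CCHPP} removed this additional parameter. They solved \textsc{Node Multiway Cut-Uncut} in time $2^{\OO(k^2\log k)}n^{\OO(1)}$, as one of the first applications of randomized contractions. Rai, Ramanujan and Saurabh~\cite{RRS} solved the mixed problem in time $2^{\OO(k^3\log k)}n^{\OO(1)}$.

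Cygan et al.~\cite{CKLPPSW} later used lean decompositions to speed up several algorithms of this family, but reported that they could not improve the bound for \textsc{Multiway Cut-Uncut}. Kenig~\cite{Kenig} recently obtained the bound $2^{\OO(pk^2\log k)}n^{\OO(1)}$ for the mixed problem, and noted that the bound for unrestricted $p$ remains unimproved. Single-exponential algorithms for \textsc{Minimum Bisection} were found by Kumabe~\cite{Kumabe} and by Anand, Kipouridis and W\k{e}grzycki~\cite{AKW}. They concern edge cuts with two sides. Kumabe points out that with $p$ sides the natural dynamic program already has $p^{\OO(k)}$ states, and leaves open whether these can be compressed.

\medskip\noindent
\textbf{Our Results and Methods.}
We bring all these cut-uncut problems down to single-exponential time.

\begin{theorem}\label{thm:main}
\textsc{Node}, \textsc{Edge} and \textsc{Mixed Multiway Cut-Uncut} can be solved deterministically in time $2^{\OO(k)}n^{\OO(1)}$, where the hidden constants do not depend on the number of classes. If vertices and edges have positive integer weights, then a solution of minimum weight within the budgets can be found in the same time.
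\end{theorem}

Here and below, $n^{\OO(1)}$ also hides a polynomial in the bit length of the weights. The independence from $p$ rests on the following theorem, which does not mention terminals or classes.

\begin{theorem}\label{thm:partitions}
Let $G$ be a graph and $Z\subseteq V(G)$. For $S\subseteq V(G)$, let $\pi_S$ be the partition of $Z\setminus S$ induced by the components of $G-S$. The sets $S$ with $|S|\le k$ give at most $2^{120k+3|Z|}$ different partitions $\pi_S$. A list containing all of them can be computed in time $2^{\OO(k+|Z|)}n^{\OO(1)}$.
\end{theorem}

For $|Z|=\Theta(k)$ the set $Z$ has $2^{\Theta(k\log k)}$ partitions, so almost none of them can occur.

We now outline the algorithm. Goyal, Misra, Panolan, Philip and Saurabh~\cite{GMPPS} improved the running time for \textsc{Eulerian Edge Deletion} from $2^{\OO(k\log k)}n^{\OO(1)}$ to $2^{\OO(k)}n^{\OO(1)}$. Their idea is that a set of edges whose deletion leaves the graph connected is independent in the co-graphic matroid. A dynamic program can therefore keep a small representative family of its partial solutions, and no colour-coding is needed to protect the connections. Our treatment of the uncut constraints has a similar form.

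Deleting a vertex may split a graph into many pieces, so we cannot use the co-graphic matroid of $G$ itself. Instead we look at a separator $Z$ of size $\OO(k)$, and fix for each of its vertices the class to which it will be connected. This \emph{labelling} takes care of the cut constraints. A partial solution on one side of $Z$ leaves some pieces that still need a connection through the other side. Each such piece gives a sum of columns of a small co-graphic matroid, and the uncut constraints hold exactly when these vectors are independent. This is a dual form of the rank-based approach of Bodlaender et al.~\cite{BCKN}. We then decompose $G$ so that a solution can be built in steps, with the undecided part always behind a separator of size $\OO(k)$. Trying all labellings gives the running time $(p+2)^{\OO(k)}n^{\OO(1)}$ (Section~\ref{sec:few}).

In Section~\ref{sec:many} we show that only $2^{\OO(k)}$ labellings can occur. The difficulty is that one deleted vertex may border all the components, so exploring each component with important separators would pay for this vertex many times. We maintain a packing of paths that each contain a deleted vertex. We show that every exploration makes proportional progress on this packing or identifies deleted vertices.

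\section{Preliminaries}

\noindent
\textbf{Graphs.}
Graphs are finite and undirected, and we identify a component or a path with its vertex set. For a vertex set $X$ of a graph $H$, we write $N_H(X)$ for the set of vertices outside $X$ that have a neighbour in $X$, and $N_H[X]=X\cup N_H(X)$. We drop the subscript when the graph is clear. The function $X\mapsto|N_H(X)|$ is submodular~\cite[Chapter~8]{Book}. Disjoint paths are always vertex-disjoint.

\medskip\noindent
\textbf{Important Separators.}
We use the standard bound on important separators in the following form. The listed sets are the sets reachable from $U$ after deleting an important $U$--$K$ separator of size at most $k$.

\begin{proposition}[\cite{CLL,Marx}]\label{prop:important}
Let $U,K$ be disjoint vertex sets of a graph $H$. Call a set $X\supseteq U$ \emph{confined} if every component of $H[X]$ meets $U$, $|N_H(X)|\le k$, and $N_H[X]\cap K=\emptyset$. In time $4^kn^{\OO(1)}$ we can list at most $4^k$ confined sets such that every confined set is contained in one of them.
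\end{proposition}

\noindent
\textbf{Co-Graphic Matroids.}
A set $F$ of edges of a connected multigraph $\Gamma$ is independent in its \emph{co-graphic matroid} if $\Gamma-F$ is connected. This matroid is represented over $\mathbb F_2$ by any matrix whose rows form a basis of the cycle space of $\Gamma$~\cite{Oxley}.

For a finite set $Z$, let $\Gamma_Z$ consist of a root $\rho$ and two parallel edges $z^1,z^2$ between $\rho$ and each $z\in Z$. Both edges are represented by the unit vector of $z$. We write $M_Z$ for the linear matroid on all sums of these columns, that is, on all of $\mathbb F_2^Z$. It has rank $|Z|$. Deleting the edge $z^j$ models that $z$ loses its connection to the root on side $j$ of a separator. The characteristic vector of a set $U\subseteq Z$ models that the vertices of $U$ lose this connection but stay connected to each other.

\medskip\noindent
\textbf{Representative Families of Matroids.}
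We use the weighted version of representative families.

\begin{proposition}[\cite{FLPS}]\label{prop:rep}
Let $M$ be a matroid of rank $r$, given by a representation over $\mathbb F_2$. Let $\mathcal S$ be a family of independent sets of size $a$, each with a non-negative weight. In time $2^{\OO(r)}$ times a polynomial in the input size, we can compute a subfamily $\widehat{\mathcal S}$ of at most $\binom ra$ sets with the following property. If $X\in\mathcal S$ is disjoint from a set $Y$ and $X\cup Y$ is independent, then some $\widehat X\in\widehat{\mathcal S}$ of no larger weight is disjoint from $Y$ and has $\widehat X\cup Y$ independent.
\end{proposition}

\section{Multiway Cut-Uncut with Few Classes}\label{sec:few}

We solve the following more general problem. Throughout, $V=V(G)$ and $\Delta=\Delta_1\cup\Delta_2$.

\problembox{Weighted Cut-Uncut}{$k=k_1+k_2$}
{A graph $G$, classes $T_1,\dots,T_p$, disjoint sets $\Delta_1,\Delta_2\subseteq V\setminus T$, positive integer weights $w$ on $\Delta$, and integers $k_1,k_2$.}
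{Find a set $S\subseteq\Delta$ of minimum weight such that $|S\cap\Delta_1|\le k_1$, $|S\cap\Delta_2|\le k_2$, and $G-S$ sorts the classes, or report that there is none.}

The \emph{type} of $X\subseteq\Delta$ is the pair $(|X\cap\Delta_1|,|X\cap\Delta_2|)$. A \emph{solution} is a set $S\subseteq\Delta$ within the budgets such that $G-S$ sorts the classes. It is \emph{optimal} if it has minimum weight. We fix a \emph{root} $r_i\in T_i$ in each class.

\begin{observation}\label{obs:two}
Every vertex $v$ of an optimal solution $S$ has neighbours in two components of $G-S$ that contain different classes.
\end{observation}
\begin{proof}
The set $S\setminus\{v\}$ is lighter than $S$, is within the budgets, and leaves each class connected. So restoring $v$ must join two classes. \qed
\end{proof}

A \emph{labelling} of $Z\subseteq V$ is a map $\varphi\colon Z\to\{\times,0,1,\dots,p\}$ with $\varphi(z)=i$ for all $z\in Z\cap T_i$. A solution $S$ \emph{induces} the labelling that gives $\times$ to the vertices of $S$, gives $i$ to the vertices in the component of $G-S$ containing $T_i$, and gives $0$ to all others. A \emph{complete list} for $Z$ is a set of labellings of $Z$ that includes those induced by all solutions.

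In this section, $L$ is a number such that a complete list of size at most $L$ can be computed in time $L\cdot n^{\OO(1)}$ whenever $|Z|\le 6k+3$. We can always take $L=(p+2)^{6k+3}$.

\medskip\noindent
\textbf{Partial Solutions as Independent Sets.}
Let $R\subseteq V$, and put $R^1=V\setminus R$ and $R^2=R$. A set $Z$ is an \emph{interface} for $R$ if no edge joins $R^1\setminus Z$ to $R^2\setminus Z$. The two \emph{sides} are the graphs $G^j=G[R^j\cup Z]$. They share exactly the vertices of $Z$, and each edge of $G$ lies in at least one of them.

Fix a labelling $\varphi$ of $Z$. Let $Z_\times$ be the set of vertices with label $\times$, and let $Z_+$ be the set of those with a label in $\{1,\dots,p\}$. We also regard every terminal of $T_i$ as having label $i$.

\begin{definition}
Let $j\in\{1,2\}$ and $X\subseteq\Delta\cap R^j$. The \emph{pieces} of $X$ are the components of $G^j-(X\cup Z_\times)$. We say that $X$ \emph{fits} $\varphi$ if
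\begin{enumerate}
\item[\rm(F1)] $X\cap Z=Z_\times\cap R^j$;
\item[\rm(F2)] within each piece, all vertices of $Z\cup T$ have the same label; and
\item[\rm(F3)] each piece that contains a terminal contains a root or a vertex of $Z$.
\end{enumerate}
A piece is \emph{loose} if it meets $Z_+$ and contains no root. We write $\vect(X)$ for the set of characteristic vectors in $\mathbb F_2^{Z_+}$ of the sets $P\cap Z_+$, where $P$ ranges over the loose pieces.
\end{definition}

The vectors in $\vect(X)$ are non-zero and have disjoint supports, so $\vect(X)$ is independent in $M_{Z_+}$. We call sets $X\subseteq\Delta\cap R^1$ and $Y\subseteq\Delta\cap R^2$ \emph{compatible} if $\vect(X)$ and $\vect(Y)$ are disjoint and their union is independent in $M_{Z_+}$.

\begin{lemma}\label{lem:glue}
Let $X\subseteq\Delta\cap R^1$, $Y\subseteq\Delta\cap R^2$ and $S=X\cup Y$.
\begin{enumerate}
\item[\rm(i)] If $S$ is a solution and induces $\varphi$, then $X$ and $Y$ fit $\varphi$ and are compatible.
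\item[\rm(ii)] If $X$ and $Y$ fit $\varphi$ and are compatible, then $G-S$ sorts the classes.
\end{enumerate}
\end{lemma}
\begin{proof}
In both cases (F1) holds for both sets, so $S\cap Z=Z_\times$. The pieces of $X$ and $Y$ are then the components of $G^1-S$ and $G^2-S$. Each vertex of $Z\setminus S$ lies in exactly one piece on each side, and the components of $G-S$ arise by gluing pieces along these vertices. In particular, a piece that misses $Z$ is a component of $G-S$. In case (i) this gives (F2) and (F3). In both cases it follows from (F2) that all vertices of $Z\cup T$ in one component of $G-S$ have the same label.

We claim that $X$ and $Y$ are incompatible if and only if some component of $G-S$ meets $Z_+$ and contains no root. Vectors from the same side have disjoint supports. So incompatibility means that there is a non-empty collection of loose pieces in which the pieces from side $1$ and the pieces from side $2$ cover the same subset of $Z$. The union of such a collection is a union of components of $G-S$. It meets $Z_+$ and contains no root. Conversely, suppose that a component meets $Z_+$ and contains no root. Each of its pieces meets $Z$, and all its vertices in $Z$ lie in $Z_+$. So its pieces are loose and form such a collection. This proves the claim.

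In case (i), every vertex of $Z_+$ is connected to a root, so $X$ and $Y$ are compatible. In case (ii), consider the component of a terminal of $T_i$. It contains no terminal of another class, since labels agree. By (F3) it contains a root or a vertex of $Z_+$, so by the claim it contains a root. This root must be $r_i$. Hence $G-S$ sorts the classes. \qed
\end{proof}

The next lemma shows that a representative family is all we need to store.

\begin{lemma}\label{lem:prune}
Let $Z$ be an interface for $R$ with $|Z|\le6k+3$, and let $\AAA$ be a family of subsets of $\Delta\setminus R$. In time $(2^kL(|\AAA|+1)n)^{\OO(1)}$ we can compute a subfamily $\Prune(\AAA,R,Z)$ of size $2^{\OO(k)}L$ with the following property. If $X\in\AAA$, $Y\subseteq R$, and $X\cup Y$ is an optimal solution, then $\widehat X\cup Y$ is an optimal solution for some $\widehat X$ in the subfamily.
\end{lemma}
\begin{proof}
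Compute a complete list for $Z$. For each labelling $\varphi$ in the list, each type within the budgets, and each $a\le|Z_+|$, form the group of sets $X\in\AAA$ that fit $\varphi$, have this type, and have $a$ loose pieces. Among the sets of a group that have the same value of $\vect(X)$, keep one of least weight. Apply Proposition~\ref{prop:rep} in $M_{Z_+}$ to the remaining sets $\vect(X)$ with weights $w(X)$. Output the sets $X$ selected in any group. There are at most $L(k+1)^22^{|Z|}$ of them.

Suppose that $X\cup Y$ is optimal, and let $\varphi$ be the labelling it induces. Then $\varphi$ is in the list. By Lemma~\ref{lem:glue}(i), $X$ and $Y$ fit $\varphi$ and are compatible. So the group of $X$ for this labelling has a selected set $\widehat X$ that is compatible with $Y$ and has $w(\widehat X)\le w(X)$. By Lemma~\ref{lem:glue}(ii), $G-(\widehat X\cup Y)$ sorts the classes. Since $\widehat X$ and $X$ have the same type, $\widehat X\cup Y$ is an optimal solution. \qed
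\end{proof}

\noindent
\textbf{Regions and Windows.}
We now decompose $G$ so that small interfaces are always available. The next lemma uses the carving step from the construction of unbreakable decompositions by Anand et al.~\cite{ALLLS,ALLS}, with the linkage argument of Bellenbaum and Diestel~\cite{BD}. We only carve along an explicit list of sets, so we never have to test unbreakability.

\begin{lemma}\label{lem:carve}
Let $C\subseteq V$, $B=N_G(C)$ and $H=G[C\cup B]$. Let $\II$ be a family of sets $I\subseteq V(H)$ with $|N_H(I)|\le k$ and $|I\cap B|\le k$. In time polynomial in $n+|\II|$ we can find $\beta\subseteq C$ such that $|I\cap\beta|\le2k$ for all $I\in\II$, and every component of $G[C\setminus\beta]$ has at most $2k$ neighbours in $G$.
\end{lemma}
\begin{proof}
We start with $\beta=C$ and maintain the condition on the components. Suppose that $A=I\cap\beta$ has more than $2k$ vertices for some $I\in\II$. Let $F$ be a smallest vertex set that meets all $A$--$B$ paths in $H$; it may contain vertices of $A\cup B$. The set $N_H(I)\cup(I\cap B)$ meets all these paths, so $|F|\le2k$. Let $A^*$ be the union of the components of $H-F$ that meet $A$. Then $A\setminus F\subseteq A^*\subseteq C$ and $N_G(A^*)\subseteq F$. We replace $\beta$ by
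\[
\beta'=(\beta\setminus A^*)\cup(F\cap C).
\]
We have $|\beta'|\le|\beta|-|A\setminus F|+|F\setminus A|<|\beta|$, so the process stops after at most $n$ steps.

Let $C'$ be a component of $G[C\setminus\beta']$. It avoids $F$, so it is either contained in $A^*$ or disjoint from it. In the first case $N_G(C')\subseteq F$, and we are done. In the second case $C'$ lies in a component $C''$ of $G[C\setminus\beta]$ and has no neighbour in $A^*$. Hence
\[
N_G(C')\subseteq(N_G(C'')\setminus A^*)\cup(F\cap C'').
\]
By Menger's theorem, $H$ has $|F|$ disjoint $A$--$B$ paths, each with exactly one vertex in $F$. Consider the path through a vertex $f\in F\cap C''$. It starts in $\beta$, hence outside $C''$, and its part before $f$ lies in $A^*$. So it contains a vertex of $N_G(C'')\cap A^*$. Thus $|F\cap C''|\le|N_G(C'')\cap A^*|$, and $|N_G(C')|\le|N_G(C'')|\le2k$. \qed
\end{proof}

A \emph{region} is a non-empty set $C\subseteq V$ with $|N_G(C)|\le3k+3$.

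\begin{lemma}\label{lem:split}
Given a region $C$, we can compute in time $2^{\OO(k)}n^{\OO(1)}$ a set $\beta\subseteq C$ and a list of pairs $(J,Z)$, called \emph{windows}, such that the following hold.
\begin{enumerate}
\item[\rm(a)] Every component of $G[C\setminus\beta]$ is a region different from $C$.
\item[\rm(b)] Every window satisfies $J\subseteq C$, $|Z|\le6k+3$, $N_G(C)\cup(J\cap\beta)\subseteq Z$, and $N_G(J\setminus Z)\subseteq J\cup Z$.
\item[\rm(c)] For every optimal solution $S$, some window has $S\cap C\subseteq J$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $B=N_G(C)$ and $H=G[C\cup B]$. We distinguish three cases.

\smallskip\noindent
\textbf{Case 1: $|B|<3k+3$.} Let $\beta$ consist of any one vertex of $C$. The single window $(C,B\cup\beta)$ has the required properties.

\smallskip\noindent
\textbf{Case 2: $|B|=3k+3$, and for some $F\subseteq V(H)$ with $|F|\le k$, every component of $H-F$ has at most $2k+2$ vertices in $B$.}
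The components can then be divided into two groups, each with at most $2k+2$ vertices in $B$. Indeed, if one component has at least $k+1$ such vertices, let it form the first group. Otherwise add components to the first group until it has at least $k+1$ such vertices or no component is left. We can therefore recognize this case and find such a set $F$ as follows. Try all partitions of $B$ into $B_0,B_1,B_2$ with $|B_1|,|B_2|\le2k+2$, and look for at most $k-|B_0|$ vertices of $C$ that separate $B_1$ from $B_2$ in $H-B_0$.

Let $\beta=F\cap C$. A component of $G[C\setminus\beta]$ lies in one component of $H-F$. So it has at most $k+(2k+2)<|B|$ neighbours, which gives (a). We again use the single window $(C,B\cup\beta)$.

\smallskip\noindent
\textbf{Case 3: neither of the above.}
Put $T_0=\emptyset$. For each $K\subseteq B$ with $|K|\ge2k+3$, each $B'\subseteq B\setminus K$, and each $j\in\{0,\dots,p\}$, apply Proposition~\ref{prop:important} in $H$ to $K$ and
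\[
U=B'\cup((T\setminus T_j)\cap C).
\]
Let $\II$ be the family of all sets obtained. Each $I\in\II$ has $|N_H(I)|\le k$ and $|I\cap B|\le|B\setminus K|\le k$. Let $\beta$ be given by Lemma~\ref{lem:carve}. Property (a) holds because $2k<|B|$. For each $I\in\II$ we create the window
\[
J=N_H[I]\cap C,\qquad Z=B\cup N_H(I)\cup(I\cap\beta).
\]
Then $|Z|\le(3k+3)+k+2k$ and $J\cap\beta\subseteq Z$. Since $J\setminus Z\subseteq I\cap C$, all its neighbours lie in $N_H[I]\subseteq J\cup B$. This proves (b).

For (c), let $S$ be optimal. As we are not in Case 2, some component of $H-S$ has at least $2k+3$ vertices in $B$. Let $K$ be the set of these vertices, and let $B'=B\setminus(K\cup S)$. Let $T_j$ be the class in the component of $G-S$ containing $K$, with $j=0$ if there is none. Define $U$ as above, and let $X$ be the union of the components of $H-S$ that meet $U$. The component containing $K$ is not among them, and $N_H(X)\subseteq S$. So $X$ is confined, and $X\subseteq I$ for some $I\in\II$.

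Let $v\in S\cap C$. By Observation~\ref{obs:two}, $v$ has a neighbour $x$ that is connected in $G-S$ to a class $T_i$ with $i\ne j$. Note that $x\in V(H)$. Let $D$ be the component of $H-S$ containing $x$; it is disjoint from $K$. If $D$ meets $B$, then it meets $B'$. Otherwise $D\subseteq C$ is a component of $G-S$, and so it contains $T_i$. In both cases $D$ meets $U$, so $x\in X$ and $v\in N_H[I]$. Hence $S\cap C\subseteq J$. \qed
\end{proof}

\noindent
\textbf{The Dynamic Program.}
We say that a family $\FF$ of subsets of $\Delta\cap C$ \emph{serves} the region $C$ if, for every optimal solution $S$, there is $X\in\FF$ such that $(S\setminus C)\cup X$ is an optimal solution.

Apply Lemma~\ref{lem:split} to $C$. Let $C_1,\dots,C_m$ be the components of $G[C\setminus\beta]$, and suppose that we have a family $\FF(C_i)$ serving each $C_i$. Fix a window $(J,Z)$. For $0\le i\le m$, put
\[
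R_i=(V\setminus C)\cup\big(J\cap(C_{i+1}\cup\dots\cup C_m)\big).
\]
This is the part of the graph that is still undecided after step $i$. The recurrences are
\begin{align}
\AAA_0&=\{X: X\subseteq\Delta\cap J\cap\beta\},\label{eq:zero}\\
\AAA_i&=\Prune\big(\{X\cup X':X\in\AAA_{i-1},\ X'\in\FF(C_i)\},\,R_i,\,Z\big).\label{eq:step}
\end{align}
The members of $\AAA_i$ are subsets of $\beta\cup C_1\cup\dots\cup C_i$, so they avoid $R_i$. They need not lie in $J$. Finally, let $\AAA$ be the union of the families $\AAA_m$ over all windows, and put
\begin{equation}
\FF(C)=\Prune(\AAA,\,V\setminus C,\,N_G(C)).\label{eq:last}
\end{equation}

\begin{lemma}\label{lem:dp}
The families above are well defined, and $\FF(C)$ serves $C$.
\end{lemma}
\begin{proof}
Clearly $N_G(C)$ is an interface for $V\setminus C$. We check that $Z$ is an interface for $R_i$. Suppose that $xy$ is an edge with $x\in R_i\setminus Z$ and $y\notin R_i\cup Z$. Then $y\in C$. Since $N_G(C)\subseteq Z$, also $x\in C$, so $x\in J\cap C_h$ for some $h>i$. By Lemma~\ref{lem:split}(b) we get $y\in J$, and then $y\notin\beta$. As $y$ is adjacent to $x$, it lies in $C_h$. So $y\in R_i$, a contradiction.

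Let $S$ be optimal, and take a window with $S\cap C\subseteq J$. We show by induction on $i$ that $X\cup(S\cap R_i)$ is optimal for some $X\in\AAA_i$. For $i=0$ we take $X=S\cap\beta$. For $i\ge1$, let $X\in\AAA_{i-1}$ be such that $S'=X\cup(S\cap R_{i-1})$ is optimal. Since $\FF(C_i)$ serves $C_i$, it has a member $X'$ such that
\[
(S'\setminus C_i)\cup X'=(X\cup X')\cup(S\cap R_i)
\]
is optimal. By Lemma~\ref{lem:prune} we can replace $X\cup X'$ by a member of $\AAA_i$. This completes the induction. Since $R_m=V\setminus C$, one more application of Lemma~\ref{lem:prune} shows that $\FF(C)$ serves $C$. \qed
\end{proof}

\noindent
\textbf{Algorithm, Correctness and Running Time.}
We apply Lemma~\ref{lem:split} recursively, starting from the region $V$, and compute the families $\FF(C)$ bottom-up by (\ref{eq:zero})--(\ref{eq:last}). We return a lightest member of $\FF(V)$ that is a solution, and report that there is no solution if no member is one. By Lemma~\ref{lem:dp}, $\FF(V)$ contains an optimal solution whenever a solution exists.

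The regions in the recursion are distinct non-empty sets that form a laminar family, so there are fewer than $2n$ of them. Each has $2^{\OO(k)}n^{\OO(1)}$ windows, and each window takes at most $n$ steps. We have $|\AAA_0|\le2^{6k+3}$, and all the other families $\AAA_i$ and $\FF(C)$ have size $2^{\OO(k)}L$. We thus get the following theorem.

\begin{theorem}\label{thm:few}
\textsc{Weighted Cut-Uncut} can be solved in time $(2^kL)^{\OO(1)}n^{\OO(1)}$. In particular, it can be solved in time $(p+2)^{\OO(k)}n^{\OO(1)}$.
\end{theorem}

\section{Multiway Cut-Uncut with Many Classes}\label{sec:many}

In this section we show that we can take $L=2^{\OO(k)}$. Let $G$ be any graph, let $Z\subseteq W\subseteq V(G)$, and let $k,q$ be integers. A set $S\subseteq V(G)$ is \emph{admissible} if $|S|\le k$ and the components of $G-S$ that meet $Z$ contain at most $q$ vertices of $W$ in total. Its \emph{trace} consists of the set $Z\cap S$ and the sets $W\cap D$, for all components $D$ of $G-S$ that meet $Z$.

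\begin{theorem}\label{thm:traces}
Let $\ell=120k+2q+|Z|$. In time $2^\ell n^{\OO(1)}$ we can compute a list of at most $2^\ell$ objects that includes the trace of every admissible set.
\end{theorem}

We describe a deterministic polynomial-time procedure that learns the trace of an unknown admissible set $S$ by asking at most $\ell$ yes/no questions about $S$. The theorem then follows by running it on all strings of answers.

We begin with some properties of minimum separators in a graph $G'$. For disjoint vertex sets $U$ and $A$, let
\[
\kappa(U,A)=\min\{|N(Q)|:U\subseteq Q\subseteq V(G')\setminus A\}.
\]
This number does not decrease when $U$ or $A$ grows. By Menger's theorem it is the largest number of disjoint $N(U)$--$A$ paths in $G'-U$. By submodularity, the sets that attain the minimum are closed under union and intersection. We write $Q(U,A)$ for the largest of them. All these objects can be computed in polynomial time by maximum flows.

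\begin{lemma}\label{lem:cuts}
Let $U,A$ be disjoint, and let $Q=Q(U,A)$.
\begin{enumerate}
\item[\rm(i)] If $u\notin Q\cup A$, then $\kappa(U\cup\{u\},A)>\kappa(U,A)$.
\item[\rm(ii)] If $M\cap U=\emptyset$ and $\kappa(U,A\cup M)>\kappa(U,A)$, then $\kappa(U,A\cup\{u\})>\kappa(U,A)$ for some $u\in M\setminus A$.
\item[\rm(iii)] If $U\subseteq U'$ and $A'\cap(U'\cup Q)=\emptyset$, then $Q\subseteq Q(U',A')$.
\end{enumerate}
\end{lemma}
\begin{proof}
If (i) failed, some minimizer for $(U,A)$ would contain $u$, contrary to the maximality of $Q$. If (ii) failed, each vertex of $M$ would be avoided by some minimizer for $(U,A)$. The intersection of these minimizers would be a minimizer that avoids $M$, a contradiction.

For (iii), let $Q'=Q(U',A')$. The set $Q\cap Q'$ contains $U$ and avoids $A$, so $|N(Q\cap Q')|\ge|N(Q)|$. Submodularity gives $|N(Q\cup Q')|\le|N(Q')|$. Since $Q\cup Q'$ contains $U'$ and avoids $A'$, the maximality of $Q'$ gives $Q\subseteq Q'$. \qed
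\end{proof}

\noindent
\textbf{The State of the Procedure.}
The procedure works in \emph{rounds}, one for each component of $G-S$ that meets $Z$. Between rounds it stores the following.
\begin{enumerate}
\item[\rm(S1)] A set $S_0\subseteq S$.
\item[\rm(S2)] A family $\PP$ of disjoint paths in $G-S_0$, each of which contains a vertex of $S$.
\item[\rm(S3)] At most two \emph{witnesses} on each path of $\PP$. The witnesses on a path lie in different components of $G-S$, and these components were handled in earlier rounds.
\end{enumerate}
Conditions (S1) and (S2) imply $|S_0|+|\PP|\le k$. At the start we ask for each vertex of $Z$ whether it lies in $S$, and we put $S_0=Z\cap S$ and $\PP=\emptyset$.

\medskip\noindent
\textbf{One Round.}
Choose $z\in Z\setminus S$ that lies in no component handled so far. We can recognize such a vertex because each round determines the intersection of its component with $W\supseteq Z$. Let $D$ be the component of $G-S$ containing $z$. During the round, neighbourhoods and separators are taken in $G'=G-S_0$.

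The \emph{targets} are the paths of $\PP$ and the singletons $\{x\}$ with $x\in W\setminus S_0$. We maintain a set $U\subseteq D$ and a set $Y$ disjoint from $D$. A target is \emph{active} if it is disjoint from $U$. Algorithm~\ref{alg:explore} grows $U$ and $Y$. It adapts the branching for important separators~\cite{CLL} to a set of sinks that shrinks as we learn more about $D$.

\begin{algorithm}[t]
\DontPrintSemicolon
$U\leftarrow\{z\}$, $Y\leftarrow\emptyset$\;
\While{\textup{true}}{
$M\leftarrow$ the union of the active targets\;
$\mu\leftarrow\kappa(U,Y)$, \ $\lambda\leftarrow\kappa(U,Y\cup M)$, \ $Q\leftarrow Q(U,Y\cup M)$\;
\uIf{$\mu<\lambda$}{choose $u\in M\setminus Y$ with $\kappa(U,Y\cup\{u\})>\mu$ \quad(a \emph{flow step})\;}
\uElseIf{$N(Q)\not\subseteq Y$}{choose $u\in N(Q)\setminus Y$ \quad(a \emph{cut step})\;}
\Else{\KwRet $U$ and $Q$\;}
ask whether $u\in D$; if so, add $u$ to $U$, and otherwise add it to $Y$\;
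}
\caption{Exploring the component $D$ of $z$}\label{alg:explore}
\end{algorithm}

\begin{lemma}\label{lem:explore}
Let $c$ be the number of paths in $\PP$ that meet $D$. Algorithm~\ref{alg:explore} returns sets $U\subseteq D\subseteq Q$ such that, with $t=|N(Q)|$, the following hold.
\begin{enumerate}
\item[\rm(i)] Every target that meets $D$ meets $U$. Every other target is disjoint from $Q$.
\item[\rm(ii)] There are $t$ disjoint paths in $G'-U$ that start in $N(U)$, end in $N(Q)$, and lie in $Q$ except for their last vertices.
\item[\rm(iii)] At most $4t+2c+2|W\cap D|$ questions are asked.
\end{enumerate}
\end{lemma}
\begin{proof}
A flow step is possible by Lemma~\ref{lem:cuts}(ii). Every step adds a new vertex to $U\cup Y$, so the algorithm stops. At that point $\mu=\lambda=t$ and $N(Q)\subseteq Y$. The connected set $D$ contains $z\in Q$ and avoids $Y$, so $D\subseteq Q$. Active targets avoid $Q$, and the other targets meet $U\subseteq D$. This gives (i). For (ii), take $\lambda=t$ disjoint paths from $N(U)$ to $Y\cup M$ in $G'-U$, and stop each at its first vertex outside $Q$.

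For (iii), note that $\mu$ never decreases. The set $Q$ never shrinks either. This follows from Lemma~\ref{lem:cuts}(iii), because $U$ grows, $M$ shrinks, and a vertex added to $Y$ lies outside the current set $Q$. Put $g=c+|W\cap D|$. We divide the steps into four kinds.
\begin{itemize}
\item \emph{The answer is yes and $u\in M$.} A target that meets $D$ becomes inactive. There are at most $g$ such steps.
\item \emph{A flow step with answer no.} The value $\mu$ increases. There are at most $t$ such steps. Hence there are at most $t+g$ flow steps in all.
\item \emph{A cut step with answer no.} The vertex $u$ has a neighbour in $Q$ and stays outside $Q$ from now on. So it belongs to the final set $N(Q)$. There are at most $t$ such steps.
\item \emph{A cut step with answer yes and $u\notin M$.} The set $Y\cup M$ does not change, so $\lambda$ increases by Lemma~\ref{lem:cuts}(i). Before the step we had $\mu=\lambda$. So either $\mu$ increases too, or the next step is a flow step. There are at most $t+(t+g)$ such steps.
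\end{itemize}
The total is at most $4t+2g$. \qed
\end{proof}

By Lemma~\ref{lem:explore}(i) we now know $W\cap D=W\cap U$. We also know the $c$ paths of $\PP$ that meet $D$, and a vertex of $D$ on each of them.

Next we compute the $t$ paths of Lemma~\ref{lem:explore}(ii), and ask for each whether its last vertex lies in $S$. If so, we call this vertex \emph{found}. Otherwise we remove the last vertex and call the rest a \emph{new path}. A new path contains a vertex of $S$. Indeed, the original path starts in $N[D]$ and ends outside $D$, so it meets $N(D)\subseteq S$, and it does so before its last vertex. The new paths lie in $Q$, so they avoid all paths of $\PP$ that miss $D$.

Let $s$ be the number of new paths, so that $t-s$ vertices are found. We update $\PP$ by one of two rules.
\begin{description}
\item[If $s\ge3c$:] Remove from $\PP$ the $c$ paths that meet $D$. Add the $s$ new paths, without witnesses.
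\item[If $s<3c$:] Discard the new paths. On each of the $c$ paths that meet $D$, make one vertex of $U$ an additional witness. If a path now has three witnesses, delete the middle one from it. Replace the path by the two remaining subpaths, without witnesses.
\end{description}
In the second rule, consecutive witnesses lie in different components of $G-S$. So there is a vertex of $S$ strictly between them, and both subpaths contain a vertex of $S$. To finish the round, we add the found vertices to $S_0$ and remove from $\PP$ every path that contains one of them. Conditions (S1)--(S3) hold again.

\begin{lemma}\label{lem:potential}
The sum of $t+c$ over all rounds is at most $24k$.
\end{lemma}
\begin{proof}
Let $\operatorname{wit}(P)$ be the number of witnesses on the path $P$, and consider
\[
\Phi=6|S_0|+\sum_{P\in\PP}\big(3+\operatorname{wit}(P)\big).
\]
Between rounds, each path contributes at most $5$, so $0\le\Phi\le6(|S_0|+|\PP|)\le6k$.

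If $s\ge3c$, the first rule increases $\Phi$ by at least $3s-5c\ge s+c$. If $s<3c$, the second rule increases $\Phi$ by one for each of the $c$ paths: either the path gains a witness, or its contribution $5$ is replaced by $3+3$. In this case the increase is $c\ge(s+c)/4$. Finally, a found vertex lies on at most one path, so each of the $t-s$ found vertices increases $\Phi$ by at least $6-5=1$. Thus every round increases $\Phi$ by at least $(t+c)/4$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:traces}]
After at most $|Z|$ rounds the procedure knows the trace of $S$. By Lemma~\ref{lem:explore}(iii), a round asks at most $5t+2c+2|W\cap D|$ questions, including the $t$ questions about last vertices. The sets $W\cap D$ have total size at most $q$. By Lemma~\ref{lem:potential}, the procedure asks at most $|Z|+5\cdot24k+2q=\ell$ questions in all.

We run it on every string of $\ell$ answers. We abandon a run if it needs further answers or reaches an instruction that cannot be carried out. Each run takes polynomial time, and the true answers for an admissible set $S$ produce its trace. \qed
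\end{proof}

Theorem~\ref{thm:partitions} is the case $W=Z$ and $q=|Z|$. We can now also prove our main result.

\begin{proof}[of Theorem~\ref{thm:main}]
Consider an instance of \textsc{Weighted Cut-Uncut} and a set $Z$ with $|Z|\le6k+3$. Put $W=Z\cup\{r_1,\dots,r_p\}$ and $q=2|Z|$. Every solution $S$ is admissible, because at most $|Z|$ components of $G-S$ meet $Z$ and each contains at most one root. The trace of $S$ tells us which vertices of $Z$ are deleted, and to which root, if any, each of the others is connected. So it determines the labelling induced by $S$. By Theorem~\ref{thm:traces} we can take $L=2^{120k+5(6k+3)}$, and Theorem~\ref{thm:few} solves the instance in time $2^{\OO(k)}n^{\OO(1)}$.

Given an instance of \textsc{Mixed Multiway Cut-Uncut}, we subdivide every edge once. Let $\Delta_1$ be the set of original non-terminals. Let $\Delta_2$ be the set of subdivision vertices, each with the weight of its edge. Deleting a subdivision vertex has the same effect on the connections between original vertices as deleting its edge, so the two instances are equivalent. The node and edge problems are the cases $k_2=0$ and $k_1=0$. \qed
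\end{proof}

Our two theorems also give a single-exponential bound for the problem of Marx, O'Sullivan and Razgon~\cite{MOR}, in which the requests need not come from an equivalence relation.

\begin{corollary}
Suppose that we are given $h$ pairs of undeletable vertices, each marked \emph{cut} or \emph{uncut}. In time $2^{\OO(k+h)}n^{\OO(1)}$ we can decide whether deleting at most $k$ vertices can separate all cut pairs and keep all uncut pairs connected.
\end{corollary}
\begin{proof}
Let $Z$ be the set of vertices in the pairs, and compute the list of Theorem~\ref{thm:partitions}. For each partition of the whole of $Z$ in the list that respects the marks, apply Theorem~\ref{thm:main} with its blocks as the classes. \qed
\end{proof}

\section{Conclusion}

We have shown that \textsc{Multiway Cut-Uncut} can be solved in time $2^{\OO(k)}n^{\OO(1)}$ for any number of classes. Representative families handle the connections that must survive, and a bound on the number of partitions caused by $k$ deletions handles those that must be cut. The constant in our exponent is large, and we made no attempt to optimize it or the polynomial factor. It would be interesting to determine the best constants in Theorem~\ref{thm:partitions}.

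That theorem has no direct analogue for reachability in digraphs. Take $k$ disjoint directed paths $s_iv_{i,1}\dots v_{i,k}$, and add an arc from each $v_{i,j}$ to a sink $t_j$. Deleting one vertex $v_{i,j}$ from each path gives $k^k$ different reachability relations on the $2k$ vertices $s_i$ and $t_j$.

\end{document}
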